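\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\WW}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[The degree of the exceptional component without blowups]
{The degree of the exceptional component\\ of foliations in $\PP^3$, without blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rossini and Vainsencher that the exceptional component of the space of codimension one foliations of degree two in $\PP^3$ has degree $168208$. An exceptional foliation has an integrating factor $g^{-5/2}$, where $g$ defines a quadric cone. This imposes five bilinear equations on a projective bundle over the flag variety. Their solutions form two reduced components. One is birational to the exceptional component and the other is a tower of projective bundles. The degree is therefore a difference of two Chern numbers, which we evaluate by hand.
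\end{abstract}

\maketitle

\section{Introduction}

A codimension one foliation of degree two in complex projective space $\PP^3$ is defined by a nonzero section $\omega$ of $\Omega^1_{\PP^3}(4)$ with $\omega\wedge d\omega=0$ and with no zeros in codimension one. These foliations form a locally closed subset of $\PP^{44}=\PP(H^0(\Omega^1_{\PP^3}(4)))$. Cerveau and Lins Neto \cite{CLN} showed that its closure has six irreducible components. One of them, the \emph{exceptional component} $E(3)$, is the closure of the $\mathrm{PGL}_4$-orbit of
\begin{equation}\label{omega0}
\omega_0=\frac{3f_0\,dg_0-2g_0\,df_0}{x_0},\qquad
f_0=x_0^2x_3-x_0x_1x_2+\frac{x_1^3}{3},\quad g_0=x_0x_2-\frac{x_1^2}{2}.
\end{equation}

Degrees of rational components were found in \cite{CPV}, and those of linear pullback components in \cite{FV}. Rossini and Vainsencher \cite{RV} proved that $\deg E(3)=168208$. They parametrize the pairs $(f,g)$ over the variety of complete flags and resolve the rational map $(f,g)\mapsto\omega$ by four blowups, verified chart by chart with Macaulay2. They then sum Bott's formula, again by computer, over $1728$ fixed points and $120$ fixed lines. We know of no other proof. The recent study of the boundary of $E(3)$ by Alc\'antara and Cerveau \cite{AC} quotes the degree from \cite{RV}.

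Our aim is a proof that can be checked entirely by hand. We keep the quadric $g$, discard the cubic $f$, and take $\omega$ itself as the unknown. The map to $\PP^{44}$ is then a morphism from the start. In the chart $x_0=1$ one has $3f\,dg-2g\,df=-2g^{5/2}d(fg^{-3/2})$, so $g^{-5/2}\omega$ is closed, that is,
\begin{equation}\label{closed}
5\,dg\wedge\omega-2g\,d\omega=0 .
\end{equation}
This condition is linear in $g$ and in $\omega$. On a suitable space of forms it amounts to five equations, which are independent unless $g$ is a square. The squares contribute one extra component, of the expected dimension and of multiplicity one, and we subtract it.

From \cite{RV} we borrow the idea of working over the flag variety, the bundle $\cB$ of quadric cones, and the recovery of the flag from the singular set. What we need about them is proved below. Removing a residual component from a top Chern class is a classical device, and the only outside results we use are basic properties of Chern and Segre classes \cite{Fulton}.

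\section{A space of forms attached to a flag}\label{space}

Let $\FF$ be the six-dimensional variety of complete flags in $\PP^3$. Let $\Gamma\subset \mathrm{GL}_4$ be the stabilizer of the flag
$$\varphi_0:\quad p_0=(0:0:0:1)\ \in\ \{x_0=x_1=0\}\ \subset\ \{x_0=0\}.$$
We use the affine coordinates $x=x_1/x_0$, $y=x_2/x_0$, $z=x_3/x_0$. The group $\Gamma$ rescales $x_0$ and acts on $x,y,z$ by triangular affine substitutions. It preserves the spaces of polynomials
$$L=\langle1,x\rangle,\quad U=\langle1,x,y\rangle,\quad B=\langle1,x,x^2,y\rangle,\quad M=\langle1,x,x^2,y,xy\rangle .$$
Let $N$ be the nine-dimensional space of $1$-forms with basis
\begin{equation}\label{basis}
\begin{gathered}
dx,\quad x\,dx,\quad x^2dx,\quad y\,dx,\quad dy,\quad x\,dy,\quad y\,dy,\\
\eta_1=3xy\,dx-x^2dy,\qquad \eta_2=2y^2dx-xy\,dy .
\end{gathered}
\end{equation}
For $g\in B$ put $\theta_g=3z\,dg-2g\,dz$, and let $E=N\oplus\{\theta_g: g\in B\}$. The forms in $E$ have coefficients of degree at most two, so $x_0^4E\subset H^0(\Omega^1_{\PP^3}(4))$. Expanding (\ref{omega0}), and writing $\bar g_0=y-x^2/2$, we find
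\begin{equation}\label{affine}
x_0^{-4}\omega_0=(2y^2-3xz)\,dx+(3z-xy)\,dy+(x^2-2y)\,dz=\theta_{\bar g_0}+\eta_2 .
\end{equation}

\subsection{\bf Lemma.}\label{invariance}
{\em The spaces $N$ and $E$ are $\Gamma$-invariant.}

\begin{proof}
Rescaling the coordinates rescales each form in (\ref{basis}). Translating $x$ or $y$ changes it by a form $P\,dx+Q\,dy$ with $P,Q\in U$, and all such forms lie in $N$. The substitution $y\mapsto y+\varepsilon x$ preserves the span of the first seven forms, and gives
$$\eta_1\mapsto\eta_1+2\varepsilon x^2dx,\qquad \eta_2\mapsto\eta_2+\varepsilon\eta_1+\varepsilon^2x^2dx .$$
So $N$ is invariant. All these substitutions preserve the space of the $\theta_g$.

It remains to consider $z\mapsto z+m$ with $m\in U$, which adds $3m\,dg-2g\,dm$ to $\theta_g$. For monomials $g$ and $m$ this form has coefficients in $U$, except when $g=x^2$ and $m=x$ or $y$. In those cases it equals $4x^2dx$ or $2\eta_1$. Thus it always lies in $N$.
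\end{proof}

Every $\Gamma$-module defines a homogeneous vector bundle on $\FF$. Let $\cH_i$ be the line bundle defined by $x_i$ modulo $x_0,\dots,x_{i-1}$. Let $\cL,\cU,\cB,\cM,\cN,\cE$ be the bundles defined by
$$x_0L,\quad x_0U,\quad x_0^2B,\quad x_0^2M,\quad x_0^3N,\quad x_0^3E ,$$
respectively. Their ranks are $2,3,4,5,9,13$. By the proof of Lemma \ref{invariance}, the rule $x_0^3\theta_g\mapsto x_0^2g\otimes x_3$ identifies $\cE/\cN$ with $\cB\otimes\cH_3$. Projective bundles will parametrize lines, and we omit pullbacks from the notation.

\subsection{\bf Definition.}
Let $\XX=\PP(\cB)$, of dimension $9$. Let $\cK\subset\cE$ be the inverse image of $\cO_{\cB}(-1)\otimes\cH_3$, so that on $\XX$ we have an exact sequence
\begin{equation}\label{K}
0\longrightarrow\cN\longrightarrow\cK\longrightarrow\cO_\cB(-1)\otimes\cH_3\longrightarrow0 .
\end{equation}
Let $\WW=\PP(\cK)$, of dimension $18$. Its points over $\varphi_0$ are the pairs $([g],[\omega])$ with $g\in B$ and $\omega\in N\oplus\langle\theta_g\rangle$.\medskip

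We name the following divisor classes:
$$u=-c_1(\cH_0),\quad v=c_1(\cH_3),\quad w=c_1(\cH_2),\quad \gamma=c_1(\cO_\cB(1)),\quad \xi=c_1(\cO_\cK(1)).$$
Since the linear forms make up a trivial bundle, $c_1(\cH_1)=u-v-w$ and $c_1(\cU)=-v$. The inclusion $x_0^4E\subset H^0(\Omega^1_{\PP^3}(4))$ makes $\cH_0\otimes\cE$ a subbundle of a trivial bundle. Hence $([g],[\omega])\mapsto[x_0^4\omega]$ extends to an equivariant morphism
$$\Phi:\WW\longrightarrow\PP^{44},\qquad c_1(\Phi^*\cO(1))=\xi+u .$$

\section{Solving the five equations}\label{solving}

Write $D_g(\omega)=5\,dg\wedge\omega-2g\,d\omega$ for the left side of (\ref{closed}). Since $d\theta_g=5\,dz\wedge dg$, we have $D_g(\theta_g)=0$.

\subsection{\bf Lemma.}\label{rank}
{\em Let $0\ne g\in B$. If $g$ is not the square of an element of $L$, then $D_g(N)=M\,dx\wedge dy$. If $g=\ell^2$ with $\ell\in L$, then $D_g(N)=\ell\,U\,dx\wedge dy$.}

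\begin{proof}
Write $g=b_0+b_1x+b_2y+b_3x^2$, and put $g_x=b_1+2b_3x$ and $k=2b_0+b_1x$. Omitting the factor $dx\wedge dy$, the images of the basis (\ref{basis}) are
\begin{equation}\label{images}
\begin{aligned}
x^idx&\mapsto-5b_2x^i\quad(i=0,1,2),\qquad & y\,dx&\mapsto 2g-5b_2y,\\
dy&\mapsto5g_x, & x\,dy&\mapsto5xg_x-2g,\\
y\,dy&\mapsto5yg_x, & \eta_1&\mapsto5x(k-b_2y),\\
\eta_2&\mapsto5yk .
\end{aligned}
\end{equation}
They all lie in $M$. If $b_2\neq0$, the images of $x^idx$, $y\,dx$ and $\eta_1$ span $M$.

If $b_2=0$, then $2g=k+xg_x$, so the images span $Ug_x+Uk$. When $b_1^2\ne4b_0b_3$, the polynomials $g_x,k$ span $L$, and $UL=M$. Otherwise $g=\ell^2$, and $g_x,k$ span $\langle\ell\rangle$.
\end{proof}

The form $x_0^3\,dx\wedge dy$ has weight $x_0x_1x_2$, so it defines the line bundle $\det\cU$. As $D$ is bilinear and commutes with changes of coordinates, it gives a homomorphism
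\begin{equation}\label{D}
\cK\longrightarrow\cO_\cB(1)\otimes\cM\otimes\det\cU
\end{equation}
on $\XX$. This in turn gives a section $\sigma$ of the rank five bundle $\cO_\cK(1)\otimes\cO_\cB(1)\otimes\cM\otimes\det\cU$ on $\WW$. Let $Z$ be the zero scheme of $\sigma$.

The map $\ell\mapsto\ell^2$ embeds the seven-dimensional variety $\XX_0=\PP(\cL)$ in $\XX$. On $\XX_0$ we have $\gamma=2\lambda$, where $\lambda=c_1(\cO_\cL(1))$. Let $\WW_0\subset\WW$ be the inverse image of $\XX_0$. Lemma \ref{rank} describes $Z$ completely:
\begin{itemize}
\item Over $\XX\setminus\XX_0$ the map (\ref{D}) is surjective, so there $Z$ is a $\PP^4$-bundle. Let $Y$ be its closure.
\item Over $\XX_0$ the image of (\ref{D}) is the rank three subbundle $\cO_\cL(1)\otimes\cU\otimes\det\cU$. The projectivized kernel is a $\PP^6$-bundle $R$ over $\XX_0$. It is the zero scheme in $\WW_0$ of a section of $\cO_\cK(1)\otimes\cO_\cL(1)\otimes\cU\otimes\det\cU$.
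\end{itemize}
Thus $Z=Y\cup R$ as a set, and both $Y$ and $R$ are irreducible of dimension $13$.

\subsection{\bf Proposition.}\label{cycle}
{\em As cycles, $[Z]=[Y]+[R]$.}

\begin{proof}
The scheme $Z$ is smooth off $R$, so it suffices to find one point of $R$ where $\sigma$ is transverse to the zero section. Take $g=x^2$ and $\omega=dx+\eta_2$ over $\varphi_0$. By (\ref{images}), $D_g(\omega)=0$. Varying $\omega$ in $N$ yields the subspace $xU=\langle x,x^2,xy\rangle$ of $M$. Varying $g$ in the directions $y$ and $1$ yields $-5$ and $10y$. So the differential of $\sigma$ is surjective at this point.
\end{proof}

\subsection{\bf Proposition.}\label{birational}
{\em The morphism $\Phi$ maps $Y$ birationally onto $E(3)$. In particular, $\dim E(3)=13$.}

\begin{proof}
By (\ref{affine}) and (\ref{images}), the point $q=([\bar g_0],[\theta_{\bar g_0}+\eta_2])$ over $\varphi_0$ lies in $Z$, and $\Phi(q)=[\omega_0]$. Since $\bar g_0$ is not a square, $q\in Y$. Let $H\subset\mathrm{PGL}_4$ be the stabilizer of $[\omega_0]$.

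In the affine chart, (\ref{affine}) vanishes exactly on the twisted cubic $(t,t^2/2,t^3/6)$, whose point at infinity is $p_0$. At the points of the plane $x_0=0$, the form $\omega_0$ equals $x_1(2x_1x_3-x_2^2)\,dx_0$. So it vanishes there on a line and a smooth conic, which meet only at $p_0$. The group $H$ preserves each of these three curves. It therefore fixes $p_0$, the line, and the plane of the conic, that is, the flag $\varphi_0$. It also fixes $[\bar g_0]$, which is determined by the class of (\ref{affine}) in $E/N$. Hence $H$ is the stabilizer of $q$, and $\Phi$ maps the orbit of $q$ isomorphically onto the orbit of $[\omega_0]$.

Finally, $H$ acts faithfully on the twisted cubic and fixes a point of it, so $\dim H\le2$. The orbit of $q$ thus has dimension at least $13$. As $Y$ is invariant and irreducible of dimension $13$, this orbit is open and dense in $Y$.
\end{proof}

\section{Computing the degree}\label{degree}

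We work in Chow rings with rational coefficients, where a class with nonzero constant term is invertible. The integral of an inhomogeneous class is that of its top-degree part. For a vector bundle $\cV$ of rank $r$, write
$$\cV(T)=T^r+c_1(\cV)T^{r-1}+\dots+c_r(\cV).$$
We use two standard facts \cite[Chapter 3 and Proposition 14.1]{Fulton}.
\begin{enumerate}
\item[(a)] If a section of $\cV$ on a smooth variety vanishes in codimension $r$, its zero scheme has class $c_r(\cV)$. The top Chern class of the twist of $\cV$ by a line bundle of class $t$ is $\cV(t)$.
\item[(b)] Let $\rho$ be the projection from $\PP(\cV)$ to the base, and let $\zeta=c_1(\cO_\cV(1))$. Then $\cV(\zeta)=0$, $\rho_*\zeta^j=0$ for $j<r-1$, and $\rho_*\zeta^{r-1+j}$ is the part of degree $j$ of $1/c(\cV)$. Consequently $\rho_*\big(1/(s-\zeta)\big)=1/\cV(s)$ for every invertible class $s$ on the base.
\end{enumerate}
By (a) and Propositions \ref{cycle} and \ref{birational},
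\begin{equation}\label{difference}
\begin{gathered}
\deg E(3)=d_Z-d_R,\qquad\text{where}\\
d_Z=\int_{\WW}(\xi+u)^{13}\,\cM(\xi+\gamma-v),\qquad
d_R=\int_{\WW_0}(\xi+u)^{13}\,\cU(\xi+\lambda-v).
\end{gathered}
\end{equation}

\subsection{\bf Lemma.}\label{chern}
$$\cU(T)=\frac{T^4}{T+v},\qquad \cM(T)=\frac{T^{10}}{(T+v)^4(T+2w)},$$
$$\cN(T)=\frac{T^{20}\,(T-v)}{(T+v)^{10}(T-3u)(T+3w)} .$$
{\em Moreover, $c_1(\cM/\cB)=u-v$ and $c_1(\cU/\cL)=w$.}

\begin{proof}
A $\Gamma$-module has a filtration with one-dimensional quotients. So the Chern roots of the associated bundle are given by the weights of the diagonal torus, the weight $\prod x_i^{n_i}$ contributing $\sum n_ic_1(\cH_i)$.

The forms of degree $j$ in $x_0,\dots,x_3$ make up a trivial bundle, of rank $n_j=\binom{j+3}3$. The monomials divisible by $x_3$ contribute $n_{j-1}$ of its Chern roots, obtained by adding $v$ to those of the trivial bundle of forms of degree $j-1$. Hence the monomials of degree $j$ in $x_0,x_1,x_2$ give the polynomial $T^{n_j}/(T+v)^{n_{j-1}}$.

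The weights of $x_0U$ are the linear monomials in $x_0,x_1,x_2$. Those of $x_0^2M$ are the quadratic ones other than $x_2^2$. Those of $x_0^3N$, in the order of (\ref{basis}), are
$$x_0^2x_1,\quad x_0x_1^2,\quad x_1^3,\quad x_0x_1x_2,\quad x_0^2x_2,\quad x_0x_1x_2,\quad x_0x_2^2,\quad x_1^2x_2,\quad x_1x_2^2 .$$
These are the cubic monomials other than $x_0^3$ and $x_2^3$, with $x_0x_1x_2$ counted twice. This proves the three formulas. The two quotients have weights $x_1x_2$ and $x_2$.
\end{proof}

The integrands in (\ref{difference}) are homogeneous of top degree. By (b), we may therefore integrate along the fibers of $\PP(\cK)$ by setting $\xi=1$ and dividing by $c(\cK)$. By (\ref{K}), $c(\cK)=\cN(1)(1+v-\gamma)$. Put
$$\Lambda=\frac{(1+u)^{13}}{\cN(1)}=(1+u)^{13}(1-3u)(1+3w)\,\frac{(1+v)^{10}}{1-v}.$$
We obtain
\begin{equation}\label{onX}
d_Z=\int_{\XX}\Lambda\,\frac{\cM(\gamma+1-v)}{1+v-\gamma},\qquad
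d_R=\int_{\XX_0}\Lambda\,\frac{\cU(\lambda+1-v)}{1+v-2\lambda}.
\end{equation}
One formula takes both integrals down to $\FF$.

\subsection{\bf Lemma.}\label{push}
{\em Let $\cV\subset\cW$ be a subbundle of rank $r$ in a bundle of rank $r+1$, and let $e=c_1(\cW/\cV)$. Let $a$ and $s$ be classes on the base, with $s$ invertible. In the notation of {\rm(b)},}
$$\rho_*\frac{\cW(\zeta+a)}{s-\zeta}=(s+e)\left(\frac{\cW(s+a)}{\cW(s)}-1\right)-(r+1)a .$$

\begin{proof}
We have $\cW(T)=(T+e)\cV(T)$. Comparing the two leading coefficients gives
$$\cW(T+a)=\big(T+e+(r+1)a\big)\cV(T)+G(T),\qquad\deg G<r .$$
Thus $\cW(\zeta+a)=G(\zeta)$. The quotient $(G(s)-G(\zeta))/(s-\zeta)$ is a polynomial in $\zeta$ of degree less than $r-1$, so $\rho_*$ kills it. The left side is therefore $G(s)/\cV(s)$, which equals the right side.
\end{proof}

\subsection{\bf Theorem.}\label{main}
{\em The exceptional component $E(3)\subset\PP^{44}$ has degree $168208$.}

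\begin{proof}
Apply Lemma \ref{push} to (\ref{onX}), with $a=1-v$. For $\cB\subset\cM$ take $s=1+v$, so that $s+e=1+u$. For $\cL\subset\cU$ take $s=(1+v)/2$, so that $s+e=(1+v+2w)/2$. The result is
\begin{align*}
d_Z&=\int_\FF\Lambda\left[(1+u)\frac{\cM(2)}{\cM(1+v)}-(1+u)-5(1-v)\right],\\
d_R&=\int_\FF\Lambda\left[\tfrac14(1+v+2w)(\tau-1)-\tfrac32(1-v)\right],
\end{align*}
where $\tau=\cU(\frac{3-v}2)\big/\cU(\frac{1+v}2)$. Lemma \ref{chern} and the relation $v^4=0$ give
\begin{gather*}
\frac{\cM(2)}{\cM(1+v)}=\frac{512\,(1+2v)^4(1+v+2w)}{(2+v)^4(1+v)^{10}(1+w)},\\
\tau=\frac{(3-v)^4(1+3v)}{(3+v)(1+v)^4}=27-72v+24v^2+312v^3 .
\end{gather*}
Hence
\begin{equation}\label{four}
d_Z=I_1-I_2-5I_3,\qquad d_R=\tfrac14I_4-\tfrac32I_3,
\end{equation}
where $I_j=\int_\FF(1+u)^{13}(1-3u)(1+3w)\,P_jQ_j$ and the factors $P_j,Q_j$ are as follows.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|l}
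j&P_j&\multicolumn{1}{c}{Q_j}\\\hline
1&\dfrac{(1+u)(1+v+2w)}{1+w}&\dfrac{512(1+2v)^4}{(1-v)(2+v)^4}=32+224v+560v^2+608v^3\\
2&1+u&\dfrac{(1+v)^{10}}{1-v}=1+11v+56v^2+176v^3\\
3&1&(1+v)^{10}=1+10v+45v^2+120v^3\\
4&1+v+2w&(\tau-1)Q_2=26+214v+688v^2+1120v^3
\end{array}$$

To integrate, we forget first the line of the flag and then the plane. The first map is the projection of $\PP((\cU/\cH_0)^\vee)$, with tautological class $w$, and $1/c((\cU/\cH_0)^\vee)=(1+u)(1-v)$. The second is the projection of $\PP(\cU)$ onto $\PP^3$, with tautological class $u$, and $1/c(\cU)=1+v$. By (b), the two pushforwards are
$$w\mapsto1,\quad w^2\mapsto u-v,\quad w^3\mapsto-uv\qquad\text{and}\qquad u^2\mapsto1,\quad u^3\mapsto v,$$
all other powers going to zero. For $j=1$ we use the expansion
$$\frac{(1+3w)(1+v+2w)}{1+w}=1+v+(4+2v)w+2(1-v)(w^2-w^3+\cdots).$$
The middle column below is the image of $(1+3w)P_j$ under the first pushforward. We multiply it by
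$$(1+u)^{13}(1-3u)=1+10u+39u^2+52u^3$$
and apply the second pushforward to get the class $C_j$ on $\PP^3$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
j&\text{image of }(1+3w)P_j&C_j\\\hline
1&2(1+u)\big(2+v^2+u(1-v^2)\big)&218+462v+76v^2+84v^3\\
2&3(1+u)&147+273v\\
3&3&117+156v\\
4&5-3v+6u&255+377v-156v^2
\end{array}$$
Since $v$ is the hyperplane class of $\PP^3$, the number $I_j$ is the coefficient of $v^3$ in $C_jQ_j$:
\begin{align*}
I_1&=218\cdot608+462\cdot560+76\cdot224+84\cdot32=410976,\\
I_2&=147\cdot176+273\cdot56=41160,\\
I_3&=117\cdot120+156\cdot45=21060,\\
I_4&=255\cdot1120+377\cdot688-156\cdot214=511592 .
\end{align*}
By (\ref{four}), $d_Z=264516$ and $d_R=96308$. Therefore
$$\deg E(3)=264516-96308=168208.\qedhere$$
\end{proof}

\section{The geometry behind the two terms}

The subtracted term $d_R$ comes from logarithmic foliations. Indeed, for $g=x^2$ the seven-dimensional kernel of (\ref{D}) consists of the forms
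$$x\,dF-4F\,dx=x^5\,d(F/x^4),\qquad F\in\langle1,x,x^2,y,xy,y^2,xz\rangle .$$
For general $F$ such a form is logarithmic, with poles along two planes and a quadric.

The difference $d_Z-d_R$ has the enumerative meaning pointed out in \cite[Section 5]{RV}. A tangent direction $\delta\in\PP(T\PP^3)$ defines a hyperplane $\omega(\delta)=0$ in $\PP^{44}$.

\subsection{\bf Corollary.}
{\em Given $13$ general tangent directions in $\PP^3$, exactly $168208$ foliations in the orbit of $\omega_0$ are tangent to all of them.}

\begin{proof}
A nonzero form $\omega$ vanishes on a divisor of the fivefold $\PP(T\PP^3)$. For $\omega$ in the orbit this divisor is reduced, because $\omega$ has no zeros in codimension one. Consider the incidence scheme defined by $\omega(\delta_1)=\dots=\omega(\delta_{13})=0$ in $E(3)\times\PP(T\PP^3)^{13}$. Over the orbit it is reduced of dimension $13+52=65$, and over the boundary it has dimension at most $64$. Its general fiber over the $65$-dimensional variety $\PP(T\PP^3)^{13}$ is thus finite, reduced and contained in the orbit. This fiber is the intersection of $E(3)$ with $13$ hyperplanes, so Theorem \ref{main} gives the count.
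\end{proof}

\begin{thebibliography}{9}

\bibitem{AC} C.~R. Alc\'antara and D. Cerveau, \emph{The geometry of the exceptional component of degree two foliations on $\PP^3$}, arXiv:2608.26470 (2026).

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$}, Ann. of Math. \textbf{143} (1996), 577--612.

\bibitem{CPV} F. Cukierman, J.~V. Pereira and I. Vainsencher, \emph{Stability of foliations induced by rational maps}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009), 685--715.

\bibitem{FV} V. Ferrer and I. Vainsencher, \emph{Linear pullback components of the space of codimension one foliations}, arXiv:2003.12019 (2020).

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{RV} A. Rossini and I. Vainsencher, \emph{Degree of the exceptional component of foliations of degree two and codimension one in $\PP^3$}, arXiv:1806.04814 (2018).

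\end{thebibliography}

\end{document}
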